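\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{open}{Open Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\base}{base}
\DeclareMathOperator{\law}{law}

\begin{document}

\title{A Superexponential Lower Bound for\\ Track Numbers of $k$-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{track layout} arranges the vertices of a graph in ordered independent sets, called tracks, so that the edges between any two tracks do not cross. The largest number of tracks needed for a graph of treewidth $k$ was known to lie between $\Omega(k^2)$ and $2^{O(k^2)}$. It was open whether a polynomial or a $2^{O(k)}$ upper bound holds.

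We show that neither does: there are $k$-trees with track number $2^{\Omega((k/\log k)^{4/3})}$. The bound carries over to graphs with an excluded minor and to the cross-section of three-dimensional grid drawings. The proof is information-theoretic.
\end{abstract}

\section{Introduction}

In a \emph{track layout} of a graph, the vertices are distributed over linearly ordered independent sets, the \emph{tracks}, and any two edges between the same two tracks have their endpoints in consistent order. The least possible number of tracks is the \emph{track number}. This parameter governs the size of thin three-dimensional grid drawings and is tied to the queue number~\cite{DMW05,DPW04}.

Graphs of bounded treewidth are central to the subject. Dujmovi\'c, Morin, and Wood~\cite{DMW05} proved that they have bounded track number. The known bounds for planar graphs, for minor-closed classes, and for many beyond-planar classes are obtained by reduction to this case~\cite{DJMMUW20,Pup20,BDHK26}. The dependence on the treewidth $k$, however, is poorly understood. The first upper bound was doubly exponential. Wiechert~\cite{Wie17} showed that $k$-trees have queue number at most $2^k-1$ and deduced that their track number is $2^{O(k^2)}$. The best published lower bound is quadratic~\cite{DMW05}; see also the recent summary in~\cite{BDHK26}. Pupyrev~\cite[Open Problem~1]{Pup20} asked for a better upper bound and named two targets, a polynomial bound and a bound of the form $2^{O(k)}$.

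In this paper we show that both targets are out of reach, and so is $k^{O(k)}$. We prove that some $k$-trees require
\[
2^{\Omega\left((k/\log k)^{4/3}\right)}
\]
tracks (Theorem~\ref{thm:main}). Table~\ref{table:bounds} compares this with earlier results. The logarithm of the worst-case track number was known to lie between $\Omega(\log k)$ and $O(k^2)$, and now lies between $k^{4/3-o(1)}$ and $O(k^2)$. We do not determine the exact exponent.

\begin{table}[t]
\centering
\caption{The largest track number of a graph of treewidth $k$}
\label{table:bounds}
\medskip
\begin{tabular}{ll|ll}
\toprule
Upper bound & Ref. & Lower bound & Ref.\\
\midrule
$2^{2^{O(k)}}$ & \cite{DMW05} & $2k+1$ & \cite{GLM05}\\
$(k+1)(2^{k+1}-2)^k$ & \cite{Wie17} & $\Omega(k^2)$ & \cite{DMW05}\\
 & & $\mathbf{2^{\Omega((k/\log k)^{4/3})}}$ & [Thm.~\ref{thm:main}]\\
\bottomrule
\end{tabular}
\end{table}

The proof first turns $t$-track layouts into a coloring of a universal graph of treewidth $k$, whose vertices form a rooted tree (Section~\ref{sect:color}). The coloring assigns to a vertex $q$ and an ancestor $a$ of $q$ a class $[q]_a$. Informally, this class describes the place of $q$ on its track at the resolution of $a$. Next we define a random descent in the tree, which has $r$ nested levels and is adapted to the coloring (Section~\ref{sect:descent}). Finally, we estimate in two ways how much $[q]_a$ reveals about the part of the descent after a typical vertex $a$ (Section~\ref{sect:lower}). Every level contributes a constant amount of information, while the total is $O(1+(\log t)/k)$. The descent fits in treewidth $k$ for $r=k^{1/3-o(1)}$, and the bound follows. Open problems are collected in Section~\ref{sect:open}.

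Several ingredients have precedents. Taking many copies of a subgraph and finding three on the same tracks is the device behind the quadratic bound of~\cite{DMW05}. Our classes are obtained by folding in the sense of Stallings~\cite{Sta83}. The descent uses the merge-and-halve scheme of streaming algorithms~\cite{MP80,ACHPWY13}, and we bound its bias by mutual information, in the spirit of Russo and Zou~\cite{RZ20}. The search for a critical configuration in Lemma~\ref{lm:detour} is inspired by bivalence arguments~\cite{FLP85}.

\section{Preliminaries}
\label{sect:prel}

This section fixes notation and lists the standard facts that we use.

\paragraph{Track Layouts and Treewidth}
A \emph{$t$-track layout} partitions the vertices into at most $t$ linearly ordered independent sets so that there is no \emph{X-crossing}. An X-crossing is a pair of edges $xy$ and $x'y'$ with $x<x'$ on one track and $y'<y$ on another. A graph has treewidth at most $k$ if and only if it is a subgraph of a $k$-tree. This holds whenever its vertices can be ordered so that the earlier neighbors of each vertex form a clique of size at most $k$; see~\cite{DMW05}.

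\paragraph{Entropy}
All random variables take finitely many values. Entropy $\Ent$ and mutual information $\Inf$ are defined with natural logarithms. We write $\|\mu-\nu\|$ for the total variation distance, which is the largest difference between the expectations of a $[0,1]$-valued function under $\mu$ and $\nu$. The following facts can be found in~\cite{CT06}.

\begin{enumerate}
\item[(E1)] \emph{Chain rule.} If $A_{i+1}$ determines $(A_i,X_i)$ for $1\le i<m$, then
\[
\sum_{i=1}^m \Inf(X_i;Y\mid A_i)\le \Inf(A_m,X_m;Y\mid A_1)\le \Ent(Y).
\]
\item[(E2)] \emph{Pinsker's inequality.} It holds that
\[
\E\,\|\law(X\mid Y,A)-\law(X\mid A)\|\le\sqrt{\Inf(X;Y\mid A)/2}.
\]
The left-hand side equals the distance by which the joint law of $(X,Y,A)$ changes when $X$ is resampled from its law given $A$.
\item[(E3)] A positive integer variable with mean $\mu$ has entropy at most $1+\ln\mu$.
\end{enumerate}

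\section{From Track Layouts to Colorings}
\label{sect:color}

In this section we replace track layouts by a property of vertex colorings of one infinite graph. The orders of the tracks play no role afterwards.

The vertices of the \emph{universal graph} $U$ are the nodes of an infinite rooted tree. Every vertex $v$ has a set $\base(v)$ of proper ancestors and is adjacent to them; there are no other edges. The root has an empty base. A vertex $v$ has exactly one child with base $C$ for every set $C$ such that $v\in C\subseteq\base(v)\cup\{v\}$ and $|C|\le k$. By induction, all bases are cliques. Conversely, every clique of size at most $k$ is a base.

Each vertex counts as its own ancestor and descendant, and $U_z$ is the subgraph induced by the descendants of $z$. A walk is \emph{descending} if each of its vertices is a descendant of the previous one.

Let $c$ be a vertex coloring of $U$. For a vertex $z$, let $\sim_z$ be the finest equivalence relation on $V(U_z)$ that obeys the following \emph{folding rule}:
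\begin{quote}
if $x\sim_z x'$, and $xy$, $x'y'$ are edges of $U_z$ with $c(y)=c(y')$, then $y\sim_z y'$.
\end{quote}
We write $[x]_z$ for the class of $x$. The \emph{word} of a walk is the sequence of colors of its vertices. Two properties are immediate from the definition.

\begin{enumerate}
\item[(F1)] If two walks in $U_z$ have the same word, then their first vertices are $\sim_z$-equivalent if and only if their last vertices are.
\item[(F2)] If $z$ is an ancestor of $z'$, then $x\sim_{z'}x'$ implies $x\sim_z x'$. Thus $z$ and $[x]_{z'}$ determine $[x]_z$.
\end{enumerate}

The coloring is \emph{sound} if no non-root vertex $z$ has a proper descendant $z'\sim_z z$ whose parent has the same color as the parent of $z$.

\begin{lemma}
\label{lm:sound}
If every finite graph of treewidth at most $k$ has a $t$-track layout, then $U$ has a sound coloring with $t$ colors.
\end{lemma}

\begin{proof}
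A violation of soundness is derived by finitely many applications of the folding rule. By compactness, it suffices to give a sound coloring of the finite graph $G$ induced by the vertices of depth at most $d$, for every $d$, with the relations $\sim_z$ computed in $G$. Put $g=3^{|V(G)|}$.

For an integer $K$, the \emph{$K$-fold blow-up} of $G$ has the vertices $(v,s)$, where $s$ is a string over $\{1,\dots,K\}$ whose length is the depth of $v$. We join $(v,s)$ to $(v',s')$ if $v'\in\base(v)$ and $s'$ is a prefix of $s$. This graph has treewidth at most $k$. Take a $t$-track layout of it for $K=(2g+1)t^{|V(G)|}$. Working from the leaves upward, keep among any $K$ sibling copies of a subtree $2g+1$ copies with the same pattern of tracks. We obtain a $(2g+1)$-fold blow-up in which the track of $(v,s)$ depends only on $v$. Call this track $c(v)$.

Fix a non-root vertex $z$. For a descendant $x$ of $z$, let $x^i$ be the copy of $x$ whose string has $i$ at the position given by the depth of $z$, and $1$ elsewhere. Renumber so that $z^1<\dots<z^{2g+1}$ on their track. The descendants of $z$ induce a connected graph and there is no X-crossing, so $x^1<\dots<x^{2g+1}$ for every $x$.

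Write $x\approx_h x'$ if $c(x)=c(x')$ and both $x^i<x'^{\,j}$ and $x'^{\,i}<x^j$ hold whenever $j\ge i+h$. Then $x\approx_1 x$, and $x\approx_h x'\approx_{h'}x''$ implies $x\approx_{h+h'}x''$. Moreover, $\approx_h$ obeys the folding rule, again because there is no X-crossing. The relation $\sim_z$ arises from equality by at most $|V(G)|$ merges of two classes, and each merge at most triples the value of $h$ needed within a class. Hence $x\sim_z x'$ implies $x\approx_g x'$.

Now let $z'\sim_z z$ be a proper descendant of $z$. Then $z^1<z'^{\,g+1}<z^{2g+1}$. The two outer vertices are adjacent to a common copy of the parent of $z$. The middle one is adjacent to a copy of the parent of $z'$, which is a different vertex. If these two parents were on one track, there would be an X-crossing.
\end{proof}

From now on, $c$ is a sound coloring of $U$ with $t\ge2$ colors. Soundness is used only through the next lemma.

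\begin{lemma}
\label{lm:far}
For every $D$ there is a number $D^*$ such that, for every vertex $x$, all but at most $D^*$ ancestors $z$ of $x$ have the following property. In $U_z$, no vertex within distance $D$ of $z$ is $\sim_z$-equivalent to a vertex within distance $D$ of $x$.
\end{lemma}

\begin{proof}
For each non-root ancestor $z$ without the property, choose two walks of length at most $D$ in $U_z$, starting at $z$ and at $x$, with equivalent last vertices. Label $z$ by the two words and the color of its parent. The number of labels is bounded in terms of $t$ and $D$.

Suppose that $z$ and a proper descendant $z'$ have the same label. By (F1), the two walks from $x$ end at $\sim_z$-equivalent vertices. By (F2), the last vertices of all four walks are then $\sim_z$-equivalent. Now (F1) gives $z\sim_z z'$, contrary to soundness.
\end{proof}

The last lemma of this section shows that a common neighbor of $m$ vertices can be chosen so that its color has entropy about $m/k$ times the trivial bound $\ln t$. Put
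\[
\Lambda=1+\frac{2\ln t}{k}.
\]

\begin{lemma}
\label{lm:cheap}
There is a clique $F$ with $|F|\le k/2$ such that the following holds for $1\le m\le k/2$. For every random clique $C\supseteq F$ with $|C\setminus F|\le m$, one can choose a vertex $x$ as a function of $C$ so that $C\subseteq\base(x)$ and $\Ent(c(x))\le\Lambda m$.
\end{lemma}

\begin{proof}
Let $\lambda=\Lambda-1$. For a clique $C$ of size at most $k$, let $A(C)\neq\emptyset$ be the set of colors of the vertices whose base contains $C$. Choose such a clique $F$ that minimizes $|A(F)|\,e^{\lambda|F|}$. Comparison with the empty clique gives $e^{\lambda|F|}\le t$, so $|F|\le k/2$.

For $C$ as in the statement, we have $A(C)\subseteq A(F)$ and $|A(C)|\ge e^{-\lambda m}|A(F)|$. In a uniformly random ordering of $A(F)$, the expected position of the first color of $A(C)$ is $(|A(F)|+1)/(|A(C)|+1)\le e^{\lambda m}$. Fix an ordering for which this bound holds in expectation over $C$, and let $x$ have that first color. By (E3), $\Ent(c(x))\le1+\lambda m\le\Lambda m$.
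\end{proof}

\section{A Random Descent}
\label{sect:descent}

In this section we construct a random path down the tree. It depends on the coloring and on two integers $n\ge1$ and $\ell\ge2$.

At each moment there is a \emph{current} vertex $v$ and a set $S\subseteq\base(v)\cup\{v\}$ of \emph{stored} vertices. A \emph{step} moves to the child of $v$ with base $S\cup\{v\}$; it is possible when $|S|<k$. Between steps we may store the current vertex and release stored ones. A vertex stored for several reasons stays stored as long as one of them applies. The stored vertices and the current vertex always form a clique.

\subsection{Blocks}

A \emph{block of height $h$} is a random procedure. It starts at the current vertex, its \emph{origin}, which it keeps stored while it runs. It stops at a vertex called its \emph{end}. It leaves behind $n$ new stored vertices, its \emph{winners}, and it \emph{marks} $n2^h$ of the vertices that it visits.

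\begin{itemize}
\item A block of height $0$ makes $n$ steps and stores the $n$ new vertices. These are its winners and its marked vertices.
\item A block of height $h\ge1$ runs two or more blocks of height $h-1$ in a row. Before starting each of them, it releases the winners of all previous ones except the latest. The last two blocks are its \emph{halves}, and its marked vertices are those of the halves. Finally, the $2n$ winners of the halves, in order of visit, are split into $n$ consecutive pairs. Each pair plays a \emph{match}: a fair coin selects one vertex as a winner of the block, and the other is released.
\end{itemize}

By induction, a block of height $h$ stores at most $(h+1)(n+1)$ vertices at a time. We start it only if this keeps the total below $k$. The origin of a block is adjacent to its end. Consequently, the end of a block is equal or adjacent to the end of each of its halves.

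If $h\not\equiv1\pmod\ell$, a block of height $h\ge 1$ runs exactly two sub-blocks. Otherwise it is a \emph{detour}, defined below. A block of height $j\ell$ is a \emph{level-$j$ block}. Thus a level-$(j+1)$ block contains $2^{\ell-1}$ consecutive detours, each of which runs level-$j$ blocks.

\subsection{Detours}

Consider a detour that runs level-$j$ blocks. For a finite sequence $X$ of possible outcomes of its consecutive sub-blocks, let $e(X)$ be the end of the last one, or the origin of the detour if $X$ is empty. The detour is \emph{specified} by two such sequences $X^0$ and $X^1$, which may be equal, and by a \emph{reference} vertex $z$. The reference is a descendant of the origin and an ancestor of both $e(X^0)$ and $e(X^1)$.

The detour tosses a fair coin $b\in\{0,1\}$ and replays $X^b$ deterministically. Then it runs two random blocks $B_1$ and $B_2$. Next, a fair \emph{stop coin} decides whether it runs a third random block $B_3$. After that, the matches are played. The \emph{record} $\xi$ of the detour is $(b,B_1,B_2)$ or $(b,B_1,B_2,B_3)$, accordingly.

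Choose one of the two halves uniformly at random. The \emph{view} $m$ is the initial part of $\xi$ that ends with this half. It equals
\[
m_1=(b,B_1),\qquad m_2=(b,B_1,B_2),\qquad\text{or}\qquad (b,B_1,B_2,B_3)
\]
with probability $1/4$, $1/2$, and $1/4$, respectively. Note that the view $m_2$ does not tell whether $B_3$ follows.

The specification of a detour may depend on the state in which the enclosing level-$(j+1)$ block starts, and on the course of that block so far. The next lemma chooses it so that the class of the end of the enclosing block says something about the detour that cannot be predicted from the view. Put $\delta=10^{-4}$.

\begin{lemma}
\label{lm:detour}
The detours can be specified so that the following holds. Consider a level-$(j+1)$ block with end $u$ and one of its detours, and condition on the course of the block before this detour. Let $\Theta=\law(\xi\mid[u]_z)$. Then
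\[
\E\,\|\Theta-\psi(m)\|\ge\delta
\]
for every map $\psi$ from views to probability distributions on records.
\end{lemma}

\begin{proof}
We use induction on $j$. Within a level-$(j+1)$ block, we specify the detours from the last to the first. Each is specified for all conceivable courses, in which an earlier detour may consist of any two or more possible outcomes of level-$j$ blocks.

Fix a detour and the course before it. For a sequence $X$, write $XB$ for its extension by a random block. If $X$ has length at least two, let $Q_X$ be the law of $u$ when the sub-blocks of the detour are exactly $X$. This law is defined, since the later detours are already specified. For nonempty $X$, put $P_X=\E\,Q_{XB}$. For laws on vertices, $\|\cdot\|_z$ denotes the distance between their images under $x\mapsto[x]_z$. By (F2), it does not increase when $z$ is replaced by an ancestor.

Suppose, for a contradiction, that every specification admits a map $\psi$ with $\E\|\Theta-\psi(m)\|<\delta$.

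\medskip\noindent\emph{Step 1: $\Theta$ is almost determined by $m_1$.}
Fix a specification and its map $\psi$. Let $\alpha$ and $\beta$ be the expectations of $\|\Theta-\psi(m_1)\|$ and $\|\Theta-\psi(m_2)\|$, given that there is no third block. Let $\beta'$ be the expectation of $\|\Theta-\psi(m_2)\|$, given that there is one. Then $\alpha+\beta+\beta'\le4\delta$. Since $m_2$ is independent of the stop coin, $\E\|\psi(m_1)-\psi(m_2)\|\le\alpha+\beta$ under either value of this coin. By the triangle inequality,
\begin{equation}
\label{eq:m1}
\E\|\Theta-\psi(m_1)\|\le4\delta\quad\text{under either value of the stop coin.}
\end{equation}

\noindent\emph{Step 2: the laws $P_X$ change slowly.}
Let $y=[u]_z$, and write $\Theta_y$ for $\Theta$. Given $(\xi,y)$, draw $\xi'$ from $\Theta_y$, and then draw $y'$ from the conditional law of $y$ given the record $\xi'$. Both $(\xi',y)$ and $(\xi',y')$ have the law of $(\xi,y)$. Thus \eqref{eq:m1} gives $\E\|\Theta_y-\Theta_{y'}\|\le8\delta$. Given $(y,y')$, the record $\xi$ has law $\Theta_y$. Hence the law of $(\xi,y')$ is within $8\delta$ of the law of $(\xi,y)$.

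If we draw $\xi'$ from $\psi(m_1)$ instead of $\Theta_y$, the law of $(\xi,y')$ changes by at most $4\delta$. The law of $y'$ given $\xi$ then becomes a law $\nu_{m_1}$ that depends only on $m_1$. Therefore
\[
\E\|\law(y\mid\xi)-\nu_{m_1}\|\le12\delta.
\]
Apply this with $X^0=X^1=X$ and $z=e(X)$. Here $\law(y\mid\xi)$ is the image of $Q_{XB_1B_2}$ or of $Q_{XB_1B_2B_3}$, each with probability $1/2$. By convexity, the expected distances from $\nu_{m_1}$ to the images of $P_{XB_1}$ and $P_{XB_1B_2}$ add up to at most $24\delta$. With $\eta=24\delta$, we obtain
\begin{equation}
\label{eq:slow}
\E\|P_{XB_1}-P_{XB_1B_2}\|_{e(X)}\le\eta\qquad\text{for every }X.
\end{equation}

\noindent\emph{Step 3: two sequences at an intermediate distance.}
Call $XB_1$ \emph{calm} if the expectation in \eqref{eq:slow}, conditioned on $B_1$, is at most $3\eta$. By Markov's inequality, a random extension of any sequence is calm with probability at least $2/3$. Likewise, for calm $XB_1$, the distance in \eqref{eq:slow} is at most $9\eta$ with probability at least $2/3$. So there are sequences $X_0=\emptyset,X_1,X_2,\dots$, each extending the previous one by one block, such that for all $s\ge1$
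\[
X_s\text{ is calm}\qquad\text{and}\qquad\|P_{X_s}-P_{X_{s+1}}\|_{e(X_{s-1})}\le9\eta.
\]

Every vertex in the support of $P_{X_s}$ is reached from $e(X_s)$, and also from $e(X_{s-1})$, by a descending walk of length at most $\ell+1$. Apply Lemma~\ref{lm:far} with $D=\ell+1$ and $x=e(X_{s^*})$ for a large $s^*$. It yields an index $1\le s<s^*$ such that $\|P_{X_s}-P_{X_{s^*}}\|_z=1$ for $z=e(X_{s-1})$. Between $s$ and $s^*$, consecutive laws are within $9\eta$ in $\|\cdot\|_z$. Hence some $s'>s$ satisfies
\[
1/2\le\|P_{X_s}-P_{X_{s'}}\|_z\le1/2+9\eta.
\]

\noindent\emph{Step 4: the contradiction.}
Take the specification $X^0=X_s$, $X^1=X_{s'}$ with this reference $z$, and identify laws on vertices with their images under $x\mapsto[x]_z$. The law of $y$ given $b$ is
\[
\mu_b=\tfrac12\E P_{X^bB_1}+\tfrac12\E P_{X^bB_1B_2}.
\]
Calmness gives $\E\|P_{X^bB_1}-P_{X^b}\|\le3\eta$. Together with \eqref{eq:slow}, this gives $\|\mu_b-P_{X^b}\|\le4\eta$. Therefore $d=\|\mu_0-\mu_1\|$ satisfies
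\[
1/2-8\eta\le d\le1/2+17\eta\le2/3.
\]

Let $\theta(y)=\Pr[b=1\mid y]$. Given $m_1$ and that there is no third block, $y$ has law $P_{X^bB_1}$, which is on average within $7\eta$ of $\mu_b$. By \eqref{eq:m1} and a suitable choice of $B_1$, there are constants $f_0$ and $f_1$ with
\[
\E_{y\sim\mu_b}|\theta(y)-f_b|\le8\delta+7\eta\le8\eta\qquad(b=0,1).
\]
The common part of $\mu_0$ and $\mu_1$ has mass $1-d\ge1/3$, so $|f_0-f_1|\le48\eta$. Hence $\E|\theta-f_0|\le32\eta$. Since $\E\theta=1/2$, it follows that $\E|\theta-1/2|\le64\eta$. On the other hand, $\theta=\mu_1/(\mu_0+\mu_1)$ gives $\E|\theta-1/2|=d/2$. Thus $1/2-8\eta\le128\eta$, which is false for $\eta=0.0024$.
\end{proof}

\section{The Lower Bound}
\label{sect:lower}

In this section we analyze a block with $r$ levels, whose detours are specified by Lemma~\ref{lm:detour}. Put
\[
\eps=\frac{\delta}{24},\qquad L=\frac{12\Lambda}{\eps},\qquad M=\left\lceil\frac{6\Lambda}{\eps^2}\right\rceil,\qquad R=r\ell,\qquad N=n2^R.
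\]
We assume throughout that
\begin{equation}
\label{eq:room}
(M+R+1)(n+1)\le k/2.
\end{equation}

\subsection{Short Lists for the Winners}

We first find a vertex $q$ below a block such that, for most winners $a$, the class $[q]_a$ belongs to a short list. The list depends only on the vertex $a$ and on a variable $Z$ that says little about the block.

\begin{lemma}
\label{lm:lists}
There is a starting state for a block of height $R$ with the following property. Let $\omega$ be the outcome of the block. There are a random vertex $q$ and a random variable $Z$, jointly distributed with $\omega$, and sets $\cL(a,Z)$ of at most $e^L$ classes of $\sim_a$, such that:
\begin{enumerate}[\bf(a)]
\item a descending walk of length two leads from the end of the block to $q$;
\item $\Inf(Z;\omega)\le L$;
\item the expected fraction of winners $a$ with $[q]_a\in\cL(a,Z)$ is at least $1-2\eps$.
\end{enumerate}
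\end{lemma}

\begin{proof}
Let $F$ be the clique of Lemma~\ref{lm:cheap}. Start at a vertex with base $F$, and keep $F$ stored. Run $M$ blocks of height $R$ in a row, keeping all their origins and winners stored. This is possible by \eqref{eq:room}. Let $\bar\omega=(\omega_1,\dots,\omega_M)$ be the outcomes, let $z_i$ be the origin of block $i$, and let $z_{M+1}$ be the end of the last block. Choose $\sigma_1,\dots,\sigma_M\in\{1,\dots,n\}$ uniformly and independently of everything else. Let $a_i$ be winner number $\sigma_i$ of block $i$.

Two applications of Lemma~\ref{lm:cheap} give vertices $p$ and $q$ with
\[
F\cup\{z_1,\dots,z_{M+1},a_1,\dots,a_M\}\subseteq\base(p),\qquad F\cup\{z_{M+1},p\}\subseteq\base(q),
\]
such that $\Ent(c(q))\le2\Lambda$ and the pair $T=(c(p),c(q))$ has $\Ent(T)\le(2M+3)\Lambda\le5M\Lambda$.

Put $Z_i=[q]_{z_i}$ and $Y_i=[q]_{a_i}$, and let $\cP_i$ consist of all $\omega_{i'}$ and $\sigma_{i'}$ with $i'<i$. By (F1), $Z_i$ is a function of $(z_i,T)$, and $Y_i$ is a function of $(a_i,T)$. By (F2), $(\cP_{i+1},Z_{i+1})$ determines $(\cP_i,Z_i,a_i,Y_i)$. Three applications of (E1) yield
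\begin{align*}
\sum_i\Ent(Y_i\mid\cP_i,Z_i,a_i)&=\sum_i\Inf(Y_i;T\mid\cP_i,Z_i,a_i)\le5M\Lambda,\\
\sum_i\Inf(Z_i;\omega_i\mid\cP_i)&\le\sum_i\Inf(T;\omega_i\mid\cP_i)\le5M\Lambda,\\
\sum_i\Inf(\sigma_i;\bar\omega,c(q)\mid\cP_i)&=\sum_i\Inf(\sigma_i;c(q)\mid\bar\omega,\sigma_1,\dots,\sigma_{i-1})\le2\Lambda.
\end{align*}
By averaging, there are an index $i$ and a value of $\cP_i$ such that, conditioned on this value,
\begin{equation}
\label{eq:three}
\Ent(Y_i\mid Z_i,a_i)+\Inf(Z_i;\omega_i)+M\cdot\Inf(\sigma_i;\bar\omega,c(q))\le12\Lambda.
\end{equation}
We work under this conditioning, which fixes the starting state of block $i$. Put $\omega=\omega_i$ and $Z=Z_i$. Then (a) holds by the walk $z_{i+1},p,q$, and (b) follows from \eqref{eq:three}.

Let $\cL(a,Z)$ consist of the values of $Y_i$ that have probability at least $e^{-L}$ given $a_i=a$ and given $Z$. The list is empty if this condition has probability zero. By \eqref{eq:three} and Markov's inequality, $Y_i\in\cL(a_i,Z)$ with probability at least $1-12\Lambda/L=1-\eps$.

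Since $q$ is adjacent to $z_{M+1}$, the class $[q]_{z_{M+1}}$ is a function of $(\bar\omega,c(q))$. By (F2), the event $Y_i\in\cL(a_i,Z)$ is thus a function of $(\sigma_i,\bar\omega,c(q))$. By (E2) and \eqref{eq:three}, replacing $\sigma_i$ with an independent uniform index changes the probability of this event by at most $\sqrt{6\Lambda/M}\le\eps$. This proves (c).
\end{proof}

For the rest of the section, fix the block of Lemma~\ref{lm:lists} and call it the \emph{main block}. A block is \emph{active} if it is the main block or a half of an active block. A marked vertex $a$ of the main block is \emph{good} if $[q]_a\in\cL(a,Z)$.

\subsection{From Winners to Marked Vertices}

There are only $n$ winners, but $N=n2^R$ marked vertices. The next lemma shows that the winners are a representative sample, although goodness may depend on the matches.

\begin{lemma}
\label{lm:sample}
Let $L'=2L+\ln(N+1)$. The expected fraction of good vertices among the marked vertices is at least
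\[
1-2\eps-\frac{R}{2n}-\sqrt{\frac{L'R\,(1+\ln n)}{2n}}.
\]
\end{lemma}

\begin{proof}
In this proof only, toss every stop coin at the start of its detour. This does not change the law of $\omega$, and it is now known at the start of each block whether the block is active. Let $v_1,\dots,v_N$ be the marked vertices in order of visit. Let $\mathcal{E}_s$ be the history up to the visit of $v_s$, and let $G_s\in\{0,1\}^s$ indicate which of $v_1,\dots,v_s$ are good.

Suppose that $\mathcal{E}_s$ and $Z$ are given. If $v$ is the last good vertex among $v_1,\dots,v_s$, then $v$ and $[q]_v\in\cL(v,Z)$ determine $G_s$, by (F2). So $G_s$ has at most $1+Ne^L$ possible values. Therefore
\begin{equation}
\label{eq:prefix}
\Inf(G_s;\omega\mid\mathcal{E}_s)\le\Inf(Z;\omega)+\Ent(G_s\mid Z,\mathcal{E}_s)\le L'.
\end{equation}

For $1\le h\le R$, number the matches of the active blocks of height $h$ by $i=1,\dots,N/2^h$. The two players of match $(h,i)$ are among the vertices $v_s$ with $(i-1)2^h<s\le i2^h$. Let $g',g''\in\{0,1\}$ indicate whether they are good. Write the coin as $\chi=\pm1$, so that the indicator of the winner is $(g'+g'')/2+\chi(g'-g'')/2$. Put $\beta_{h,i}=\E[\chi(g'-g'')/2]$. The expected fraction of good vertices among the winners of the main block exceeds that among the marked vertices by
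\begin{equation}
\label{eq:drift}
\sum_{h,i}\frac{2^h}{N}\,\beta_{h,i}.
\end{equation}

Let $d_i\in\{0,\dots,n-1\}$ be such that $n$ divides $i+d_i$. Call match $(h,i)$ \emph{pending at $s$} if $i2^h\le s\le(i+d_i)2^h$. Such a match is played after the visit of $v_s$. Its difference $g'-g''$ is a function of $G_s$ and of the history $A$ just before its coin is tossed. The coin is independent of $A$, so (E2) gives $\beta_{h,i}^2\le\Inf(\chi;G_s\mid A)/2$. By (E1) and \eqref{eq:prefix}, the sum of $\beta_{h,i}^2$ over the matches pending at $s$ is at most $L'/2$. Averaging over $s$, we get
\[
\sum_{h,i}\frac{2^h}{N}\,d_i\,\beta_{h,i}^2\le\frac{L'}{2}.
\]

For fixed $h$, the weights $2^h/N$ of the matches with a given value of $d_i$ add up to $1/n$. As $|\beta_{h,i}|\le1/2$, the matches with $d_i=0$ contribute at most $R/(2n)$ to \eqref{eq:drift}. By the Cauchy--Schwarz inequality, the others contribute at most
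\[
\Big(\frac{L'}{2}\Big)^{1/2}\Big(\frac{R}{n}\sum_{d=1}^{n-1}\frac1d\Big)^{1/2}.
\]
The claim now follows from Lemma~\ref{lm:lists}(c).
\end{proof}

\subsection{Short Lists Allow Only Few Levels}

Lemma~\ref{lm:detour} concerns the end $u$ of a nearby block. We now transfer it to the distant vertex $q$ and add up the contributions of the levels.

\begin{lemma}
\label{lm:levels}
Suppose that the expected fraction of good marked vertices is at least $1-3\eps$, and that
\begin{equation}
\label{eq:ell}
2^{\ell-1}\ge32\,(R+3)\ln(t+1)/\delta^2.
\end{equation}
Then $r\le10L/\delta^2$.
\end{lemma}

\begin{proof}
Let $a$ be a marked vertex whose index in $\{1,\dots,N\}$ is uniform and independent of $(\omega,q,Z)$, and put $Y=[q]_a$. The \emph{transcript} lists the outcomes of all coins in the order of Section~\ref{sect:descent}; in particular, each stop coin comes after $B_2$. For $0\le j\le r$, let $\cF_j$ consist of $a$ and the transcript up to the end of the level-$j$ block that contains $a$. Then $\cF_{j+1}$ determines $\cF_j$, and $\cF_r=(a,\omega)$.

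A tilde denotes conditioning on the event that $a$ is good. This conditioning changes the law by at most $3\eps=\delta/8$. We claim that
\begin{equation}
\label{eq:window}
\tilde\Inf(Y;\cF_{j+1}\mid\cF_j)\ge\delta^2/2\qquad(0\le j<r).
\end{equation}

Fix $j$, and let $u$ be the end of the level-$(j+1)$ block that contains $a$. Consider the detour of this block that contains $a$. Let $z$ be its reference, $\xi$ its record, and $\pi$ the transcript before it. Without the conditioning on goodness, define
\[
\Theta=\law(\xi\mid\pi,[u]_z),\qquad\Theta'=\law(\xi\mid\pi,[q]_z).
\]
Whether a block turns out to be active depends only on the coins before it and on the stop coins of the enclosing detours. The latter are independent of its outcome. So, given $\pi$, the rest of our level-$(j+1)$ block is distributed as in Lemma~\ref{lm:detour}. Moreover, $\cF_j$ amounts to $\pi$, the view $m$, and an independent index of $a$ within its half. Lemma~\ref{lm:detour} therefore gives
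\begin{equation}
\label{eq:unpred}
\E\|\Theta-\Psi\|\ge\delta
\end{equation}
for every distribution $\Psi$ that is a function of $\cF_j$ and of fresh randomness.

Next we show that $\Theta'$ is close to $\Theta$. Going through the ends of the enclosing blocks and then using Lemma~\ref{lm:lists}(a), we get a descending walk of length at most $R+2$ from $u$ to $q$. Its word $w$ satisfies $\Ent(w)\le(R+3)\ln(t+1)$.

Let $\pi_i$, $z_i$, and $\xi_i$ be the data of the $i$-th detour of our level-$(j+1)$ block, where $1\le i\le2^{\ell-1}$. For $v\in\{u,q\}$, the pair $(\pi_{i+1},[v]_{z_{i+1}})$ determines $(\pi_i,[v]_{z_i},\xi_i)$, by (F2). Thus (E1) gives
\[
\sum_i\Inf(\xi_i;w\mid\pi_i,[v]_{z_i})\le\Ent(w).
\]
The number of the detour containing $a$ is uniform, independent of all variables in this sum, and determined by $\pi$. By \eqref{eq:ell}, it follows that $\Inf(\xi;w\mid\pi,[v]_z)\le\delta^2/32$.

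Given $\pi$ and $w$, the classes $[u]_z$ and $[q]_z$ determine each other, by (F1). So $\law(\xi\mid\pi,[v]_z,w)$ is the same for $v=u$ and for $v=q$. By (E2), both $\Theta$ and $\Theta'$ are within $\delta/8$ of this law in expectation. Hence
\begin{equation}
\label{eq:close}
\E\|\Theta-\Theta'\|\le\delta/4.
\end{equation}

The distribution $\Theta$ is a function of $\cF_{j+1}$. Since $z$ is an ancestor of $a$, the distribution $\Theta'$ is a function of $(\cF_j,Y)$. Thus $\phi=\|\Theta-\Theta'\|$ is a $[0,1]$-valued function of $(\cF_{j+1},Y)$, and \eqref{eq:close} gives $\tilde\E\phi\le3\delta/8$.

Now resample $Y$ from its law given $\cF_j$ and given that $a$ is good. (If these two conditions are incompatible, condition on $\cF_j$ only.) If $\cF_{j+1}$ has its original law, the expectation of $\phi$ after resampling is at least $\delta$, by \eqref{eq:unpred}. If $\cF_{j+1}$ has its conditioned law, this expectation is therefore at least $7\delta/8$. So resampling changes the conditioned law of $(\cF_{j+1},Y)$ by at least $\delta/2$, and (E2) yields \eqref{eq:window}.

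Summing \eqref{eq:window} over $j$, we obtain
\[
\frac{r\delta^2}{2}\le\tilde\Inf(Y;\cF_r\mid\cF_0)\le\tilde\Ent(Y\mid Z,\cF_0)+\tilde\Inf(Z;\cF_r).
\]
The first term is at most $L$, because $Y\in\cL(a,Z)$ whenever $a$ is good. For the second term, let $g$ be the indicator that $a$ is good. Then
\[
\Pr[g=1]\cdot\tilde\Inf(Z;\cF_r)\le\Inf(Z;\cF_r\mid g)\le\Inf(Z;\omega)+\ln2\le2L.
\]
As $\Pr[g=1]\ge1/2$, we conclude that $r\delta^2/2\le5L$.
\end{proof}

\subsection{The Main Result}

It remains to choose the parameters.

\begin{theorem}
\label{thm:main}
There is a constant $\kappa>0$ such that, for every sufficiently large $k$, some $k$-tree has track number greater than $\exp\big(\kappa\,(k/\ln k)^{4/3}\big)$.
\end{theorem}

\begin{proof}
Let $t=\lfloor\exp(\kappa(k/\ln k)^{4/3})\rfloor$, and suppose that every $k$-tree has a $t$-track layout. By Lemma~\ref{lm:sound}, $U$ has a sound coloring with $t$ colors. For large $k$, we have $\Lambda\le3\kappa\,k^{1/3}(\ln k)^{-4/3}$. Choose
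\[
r=\lceil11L/\delta^2\rceil,\qquad\ell=\lceil4\log_2k\rceil,\qquad n=\lceil C R^2\ln k\rceil,
\]
where $R=r\ell$ and $C\ge1$ is a constant. Below, the constants hidden in the $O$-notation depend on neither $C$ nor $\kappa$.

We have $L,M,r=O(\Lambda)$ and $\ln k\le R=O(\Lambda\ln k)$. For large $k$ it follows that $n\le k$, and hence $L'=O(R)$. The last two terms in Lemma~\ref{lm:sample} are then $O(C^{-1/2})$. Fix $C$ so that their sum is at most $\eps$. Next,
\[
(M+R+1)(n+1)=O(C\Lambda^3\ln^4k)=O(C\kappa^3k).
\]
Fix $\kappa$ so small that \eqref{eq:room} holds. Finally, \eqref{eq:ell} holds for large $k$, because $2^{\ell-1}\ge k^4/2$, $R\le k$, and $\ln(t+1)\le k^2$.

By Lemma~\ref{lm:sample}, the expected fraction of good marked vertices is at least $1-3\eps$. Lemma~\ref{lm:levels} then gives $r\le10L/\delta^2$, contrary to the choice of $r$.
\end{proof}

Graphs of treewidth at most $h-2$ have no $K_h$ minor, which gives the first consequence.

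\begin{corr}
There are $K_h$-minor-free graphs with track number $2^{\Omega((h/\log h)^{4/3})}$.
\end{corr}

A graph with a crossing-free straight-line drawing in an $X\times Y\times Z$ grid has track number at most $2XY$~\cite{DMW05}. Every $k$-tree has such a drawing with $X,Y\le2^{O(k^2)}$ and with $Z$ linear in the number of vertices~\cite{Wie17}. The two short sides cannot both be reduced to $k^{O(k)}$, however long the third side is.

\begin{corr}
There are $k$-trees for which every crossing-free straight-line drawing in an $X\times Y\times Z$ grid has $XY\ge2^{\Omega((k/\log k)^{4/3})}$.
\end{corr}

\section{Conclusions and Open Problems}
\label{sect:open}

We have shown that the track number of $k$-trees grows superexponentially in $k$. The main remaining question is the exponent. Up to logarithmic factors, our descent has $\Lambda$ levels, and Lemma~\ref{lm:sample} makes it store $\Lambda^2$ vertices per level. A descent that stores only polylogarithmically many vertices per level would nearly match the upper bound of Wiechert~\cite{Wie17}.

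\begin{open}
Are there $k$-trees with track number $2^{k^{2-o(1)}}$?
\end{open}

Our proof uses compactness, and we have made no attempt to keep the graphs small. Any examples need doubly exponentially many vertices, since a $k$-tree $G$ has track number $O(k\log|V(G)|)$~\cite{DMW05}.

\begin{open}
What is the largest track number of a $k$-tree with a given number of vertices?
\end{open}

\end{document}
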